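\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,top=3cm,right=2.3cm,bottom=3cm]{geometry}
\usepackage{titlesec}
\titlelabel{\thetitle.\quad}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}
\newtheoremstyle{dash}{\medskipamount}{\medskipamount}{\itshape}{}{\scshape}{.~---}{ }{}
\theoremstyle{dash}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\N}{\mathbf{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A SHORT PROOF OF AKHILESH'S FORMULA\\ FOR MULTIPLE ZETA VALUES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akhilesh showed that every multiple zeta value, and each of its double tails, has an expansion analogous to $\zeta(2)=3\sum_{p\ge1}p^{-2}\binom{2p}{p}^{-1}$. We derive his formula directly from the defining series, by restricting the connected sums of Seki and Yamamoto to one side of the diagonal. The proof needs only two telescoping sums and rearrangements of non-negative terms.
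\end{abstract}

\section{Introduction}

We write $\N=\{0,1,2,\ldots\}$. By a \emph{composition} we mean a tuple $\ba=(a_1,\ldots,a_r)$ of positive integers, possibly the empty tuple $\varnothing$. A non-empty composition is \emph{admissible} when $a_1\ge2$, and its \emph{multiple zeta value} is then the finite number
\[
\zeta(\ba)=\sum_{n_1>\cdots>n_r>0}n_1^{-a_1}\cdots n_r^{-a_r}.
\]

We identify $\ba$ with the binary word $\eps_1\ldots\eps_k$ obtained by replacing each entry $a_j$ with $a_j-1$ zeros followed by a one. Admissibility then reads $\eps_1=0$, $\eps_k=1$. Put $\overline\eps=1-\eps$. Cutting the word after its $i$-th bit produces two compositions
\[
\ba_i=\eps_{i+1}\ldots\eps_k,\qquad \bb_i=\overline\eps_i\ldots\overline\eps_1\qquad(0\le i\le k).
\]
Thus $\ba_0=\ba$ and $\ba_k=\bb_0=\varnothing$, while $\bb_k$ is the \emph{dual} $\overline\ba$ of $\ba$.

Given a non-empty composition $\bc=(c_1,\ldots,c_s)$ and integers $\ell\ge n\ge0$, let
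\begin{equation}\label{phi}
\varphi_{n,\ell}(\bc)=\sum_{\ell=n_1>\cdots>n_s>n}n_1^{-c_1}\cdots n_s^{-c_s},
\end{equation}
which is $0$ for $\ell=n$. We agree that $\varphi_{n,\ell}(\varnothing)$ is $1$ for $\ell=n$ and $0$ for $\ell>n$, and we abbreviate $\varphi_{0,\ell}$ to $\varphi_\ell$.

The subject of this paper is the following theorem of P.~Akhilesh (\cite{A1}, th.~6). For $\ba=(2)$ it is Euler's identity $\zeta(2)=3\sum_{p\ge1}p^{-2}\binom{2p}{p}^{-1}$.

\begin{thm}\label{T1}
Every non-empty admissible composition $\ba=\eps_1\ldots\eps_k$ satisfies
\begin{equation}\label{main}
\zeta(\ba)=\sum_{p=1}^\infty\binom{2p}{p}^{-1}\sum_{i=1}^{k-1}\lambda(\eps_i,\eps_{i+1})\,\varphi_p(\ba_i)\,\varphi_p(\bb_i),
\end{equation}
where $\lambda(1,0)=1$, $\lambda(0,0)=\lambda(1,1)=2$ and $\lambda(0,1)=3$.
\end{thm}

Its most general form (\cite{A1}, th.~9) concerns the \emph{double tails}
\begin{equation}\label{tail}
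\zeta(\ba)_{m,n}=\sum_{n_1>\cdots>n_r>n}\binom{m+n_1}{m}^{-1}n_1^{-a_1}\cdots n_r^{-a_r}\qquad(m,n\in\N).
\end{equation}

\begin{thm}\label{T2}
For the same compositions $\ba$ and all $m,n\in\N$,
\begin{equation}\label{general}
\zeta(\ba)_{m,n}=\sum_{p=1}^\infty\binom{m+n+2p}{m+p}^{-1}\sum_{i=1}^{k-1}\lambda_{m+p,n+p}(\eps_i,\eps_{i+1})\,\varphi_{n,n+p}(\ba_i)\,\varphi_{m,m+p}(\bb_i),
\end{equation}
where $\lambda_{x,y}(\eps,\eps')=1+\overline\eps\,\dfrac xy+\eps'\,\dfrac yx$.
\end{thm}

The only earlier proof of these theorems known to us is the original one. It sets up recurrence relations linking the double tails of the subwords of $\ba$, using iterated integrals and duality. An induction on $N$, with a case analysis over four families of subwords, gives the result of $N$ iterations of these relations. The terms are then regrouped, and upper bounds show that the remainder tends to $0$ (\cite{A1}, Sections 2--5 and 8). The sequel \cite{A2} builds on the same recurrence relations.

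Our proof occupies Section~\ref{S2} and uses none of these steps. It keeps $\ba$, $m$ and $n$ fixed and reads the word once from left to right. For $m=n=0$ it goes as follows. Let $U_i$ and $D_i$ be the sums of
\begin{equation}\label{summand}
\varphi_p(\bb_i)\,\varphi_q(\ba_i)\,\frac{p!\,q!}{(p+q)!}
\end{equation}
over $0\le p<q$ and over $p=q>0$ respectively. Then $U_0=\zeta(\ba)$ and $U_k=D_k=0$, and one telescoping sum in each case gives
\begin{equation}\label{simple}
U_{i-1}=U_i+D_i+\begin{cases}D_i&\text{if }\eps_i=0,\\ D_{i-1}&\text{if }\eps_i=1.\end{cases}
\end{equation}
The sum of these $k$ equalities is \eqref{main}. They also account for the coefficients $1$, $2$, $3$: each $D_i$ is counted once in any case, once more if $\eps_i=0$, and once more if $\eps_{i+1}=1$.

The closest earlier argument is due to S.~Seki and S.~Yamamoto \cite{SY}. Their \emph{connected sum} is the sum of \eqref{summand} over \emph{all} pairs $(p,q)$. They show by telescoping that it does not depend on~$i$, which proves the duality $\zeta(\ba)=\zeta(\overline\ba)$; the version for double tails is in \cite{S}, Section~5. We take from them the summand, its telescoping property and the idea of moving one bit at a time. What we add is that the restriction to $p<q$ leaves boundary terms which are exactly the terms of Akhilesh's series. Connected sums restricted by an inequality, or leaving a term behind at each step, have been used for other identities (\cite{S}, Sections 6--8; \cite{MSW}). Stopping a telescoping sum on the diagonal is the classical way to obtain the Markov--Ap\'ery series for $\zeta(3)$ (see \cite{P}). Seki also reports an unpublished proof by connected sums, due to Ono and himself, of Leshchiner's generalization of that series (\cite{S}, Section~9); we have not seen it.

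Section~\ref{S3} illustrates the proof on two words. The last two sections are complements, on which Section~\ref{S2} does not depend. In Section~\ref{S4} we check that \eqref{tail} agrees with the integral taken as the definition of double tails in \cite{A1}. In Section~\ref{S5} we recover Akhilesh's exact expression for the remainder of the series \eqref{general}.

\section{Connected sums above the diagonal}\label{S2}

Fix a non-empty admissible composition $\ba=\eps_1\ldots\eps_k$ and $m,n\in\N$. The letters $p,q,u,v$ denote elements of $\N$. All the series below have non-negative terms, so they have a sum in $[0,+\infty]$ and may be rearranged freely.

\subsection{Notations}

For $0\le i\le k$, put
\[
A_i(q)=\varphi_{n,n+q}(\ba_i),\qquad B_i(p)=\varphi_{m,m+p}(\bb_i),\qquad C(p,q)=\frac{(m+p)!\,(n+q)!}{(m+n+p+q)!},
\]
\[
U_i=\sum_{p<q}B_i(p)A_i(q)C(p,q),\qquad d_i(p)=B_i(p)A_i(p)C(p,p).
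\]
Note that $B_i(0)=0$ for $i\ge1$.

Writing $0$ in front of a non-empty word raises the first entry of the composition by one, and writing $1$ in front of any word creates a new first entry equal to $1$. Hence \eqref{phi} gives, for $1\le i\le k$ and $p,q\ge1$,
\begin{align}
A_{i-1}(q)&=\frac{A_i(q)}{n+q}, & B_i(p)&=\frac1{m+p}\sum_{u<p}B_{i-1}(u) &&\text{if }\eps_i=0,\label{R0}\\
A_{i-1}(q)&=\frac1{n+q}\sum_{v<q}A_i(v), & B_i(p)&=\frac{B_{i-1}(p)}{m+p} &&\text{if }\eps_i=1.\label{R1}
\end{align}
(No $0$ is ever written in front of the empty word, because $\eps_k=\overline\eps_1=1$.)

\subsection{Two telescoping sums}

For $p,q\ge1$, the definition of $C$ shows that
\[
\frac{C(p-1,q)-C(p,q)}{n+q}=\frac{C(p,q)}{m+p},\qquad
\frac{C(p,q-1)-C(p,q)}{m+p}=\frac{C(p,q)}{n+q}.
\]
We sum the first identity over $u<p\le q$. We sum the second over $q>v$, noting that $C(p,q)\le1/(q+1)$ tends to $0$ as $q\to\infty$. This gives
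\begin{align}
\frac{C(u,q)}{n+q}&=\sum_{u<p\le q}\frac{C(p,q)}{m+p}+\frac{C(q,q)}{n+q} &&(0\le u<q),\label{C0}\\
\sum_{q>v}\frac{C(p,q)}{n+q}&=\frac{C(p,v)}{m+p} &&(p\ge1,\ v\ge0).\label{C1}
\end{align}

\subsection{Moving one bit}

\begin{prop}\label{P1}
For $1\le i\le k$,
\begin{equation}\label{step}
U_{i-1}=U_i+\sum_{p\ge1}d_i(p)+
\begin{cases}
\displaystyle\sum_{p\ge1}\frac{m+p}{n+p}\,d_i(p)&\text{if }\eps_i=0,\\[4ex]
\displaystyle\sum_{p\ge1}\frac{n+p}{m+p}\,d_{i-1}(p)&\text{if }\eps_i=1.
\end{cases}
\end{equation}
\end{prop}

Since $B_i(0)=0$, the first two terms on the right add up to $\sum_{1\le p\le q}B_i(p)A_i(q)C(p,q)$.

Suppose that $\eps_i=0$. We apply in turn the first formula of \eqref{R0}, then \eqref{C0}, then the second formula of \eqref{R0}:
\begin{align*}
U_{i-1}&=\sum_{u<q}B_{i-1}(u)A_i(q)\frac{C(u,q)}{n+q}\\
&=\sum_{u<p\le q}B_{i-1}(u)A_i(q)\frac{C(p,q)}{m+p}+\sum_{u<q}B_{i-1}(u)A_i(q)\frac{C(q,q)}{n+q}\\
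&=\sum_{1\le p\le q}B_i(p)A_i(q)C(p,q)+\sum_{q\ge1}\frac{m+q}{n+q}\,d_i(q).
\end{align*}

Suppose that $\eps_i=1$. Then $i\ge2$, so $B_{i-1}(0)=0$. We apply the first formula of \eqref{R1}, then \eqref{C1} together with the second formula of \eqref{R1}:
\begin{align*}
U_{i-1}&=\sum_{p\ge1,\;v\ge0}B_{i-1}(p)A_i(v)\sum_{q>\max(p,v)}\frac{C(p,q)}{n+q}\\
&=\sum_{p\ge1,\;v\ge0}B_i(p)A_i(v)\,C\bigl(p,\max(p,v)\bigr)\\
&=\sum_{1\le p\le v}B_i(p)A_i(v)C(p,v)+\sum_{p\ge1}\frac{n+p}{m+p}\,d_{i-1}(p).
\end{align*}
The last sum collects the terms with $v<p$, since $B_i(p)\sum_{v<p}A_i(v)=\frac{n+p}{m+p}B_{i-1}(p)A_{i-1}(p)$ by \eqref{R1}. The proposition is proved.

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

As $\bb_0$ is empty, $U_0=\sum_{q\ge1}A_0(q)C(0,q)$, which is the series \eqref{tail}. As $\ba_k$ is empty, $A_k(q)=0$ for $q\ge1$, so $U_k=0$ and $d_k(p)=0$ for $p\ge1$. Now apply \eqref{step} successively for $i=1,\ldots,k$. Its first case occurs only for $i\le k-1$ and its second only for $i\ge2$, so we obtain
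\[
\zeta(\ba)_{m,n}=\sum_{i=1}^{k-1}\sum_{p\ge1}\Bigl(1+\overline\eps_i\,\frac{m+p}{n+p}+\eps_{i+1}\,\frac{n+p}{m+p}\Bigr)d_i(p).
\]
This is \eqref{general}, and the series converges because $\zeta(\ba)_{m,n}\le\zeta(\ba)<+\infty$. Theorem~\ref{T2} is proved, and setting $m=n=0$ gives Theorem~\ref{T1}.\qed

\section{Some examples}\label{S3}

We take $m=n=0$ and $D_i=\sum_{p\ge1}d_i(p)$, so that \eqref{step} becomes \eqref{simple}.

\medskip
\noindent\emph{The word $01$}

Here $\ba=(2)$ and $\ba_1=\bb_1=(1)$, so
\[
U_1=\sum_{1\le p<q}\frac{(p-1)!\,(q-1)!}{(p+q)!},\qquad D_1=\sum_{p\ge1}p^{-2}\binom{2p}{p}^{-1}.
\]
The two bits give $\zeta(2)=U_1+2D_1$ and $U_1=D_1$, whence Euler's identity. The same double series taken over all $p,q\ge1$ is Cloitre's series for $\zeta(2)$ (see the introduction of \cite{KMS}).

\medskip
\noindent\emph{The word $0101$}

Here $\ba=(2,2)$, and the four bits give
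\[
\zeta(2,2)=U_1+2D_1,\qquad U_1=U_2+D_2+D_1,\qquad U_2=U_3+2D_3,\qquad U_3=D_3.
\]
Since $\ba_1=\bb_3=(1,2)$, $\ba_2=\bb_2=(2)$ and $\ba_3=\bb_1=(1)$, we find
\[
\zeta(2,2)=3D_1+D_2+3D_3=\sum_{p\ge1}\binom{2p}{p}^{-1}\Bigl(\frac1{p^4}+\frac6{p^2}\sum_{0<u<p}\frac1{u^2}\Bigr).
\]

\section{Integral expression for double tails}\label{S4}

In \cite{A1}, double tails are introduced as integrals, and \eqref{tail} is th.~1 of that paper. We include the usual termwise integration, so that Theorem~\ref{T2} is proved here under either definition.

\begin{prop}\label{P2}
With $f_0(t)=1/t$ and $f_1(t)=1/(1-t)$, the series \eqref{tail} is equal to
\[
\int_{1>t_1>\cdots>t_k>0}(1-t_1)^m f_{\eps_1}(t_1)\cdots f_{\eps_k}(t_k)\,t_k^n\,dt_1\cdots dt_k.
\]
\end{prop}

For $0<t<1$, put $F_i(t)=\sum_{q\ge0}A_i(q)t^{n+q}$. We have $F_k(t)=t^n$, and $A_i(0)=0$ for $i<k$. The first formulas of \eqref{R0} and \eqref{R1} therefore give
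\[
f_{\eps_i}(t)F_i(t)=\sum_{q\ge1}(n+q)A_{i-1}(q)\,t^{n+q-1}\qquad(1\le i\le k),
\]
and the integral of this function from $0$ to $t$ is $F_{i-1}(t)$. After integrating over $t_k,\ldots,t_2$ in this order, we are left with
\[
\int_0^1(1-t)^mf_{\eps_1}(t)F_1(t)\,dt=\sum_{q\ge1}A_0(q)\,(n+q)\int_0^1(1-t)^mt^{n+q-1}dt=\sum_{q\ge1}A_0(q)C(0,q),
\]
by the beta integral. This is the series \eqref{tail}.

\section{The remainder of the series}\label{S5}

Akhilesh obtains Theorem~\ref{T2} as the limit of an identity with a remainder (\cite{A1}, th.~8, which is a regrouping of th.~7). That identity is in turn a quick consequence of Theorem~\ref{T2}.

For $n\le n'$ and any composition $\bc$, put $\zeta_{]n,n']}(\bc)=\sum_{n\le\ell\le n'}\varphi_{n,\ell}(\bc)$. This is the multiple harmonic sum whose variables all lie in $]n,n']$, and it equals $1$ for $\bc=\varnothing$. Let $S$ be the set of pairs $(h,j)$ with $0\le h<j\le k$, $\eps_{h+1}=0$ and $\eps_j=1$.

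\begin{thm}\label{T3}
Let $N\ge1$, $m'=m+N$ and $n'=n+N$. The terms of index $p>N$ in the series \eqref{general} add up to
\begin{equation}\label{rem}
\sum_{(h,j)\in S}\zeta_{]m,m']}(\bb_h)\,\zeta_{]n,n']}(\ba_j)\,\zeta(\eps_{h+1}\ldots\eps_j)_{m',n'}.
\end{equation}
\end{thm}

Write $p=N+q$ with $q\ge1$, and let $1\le i\le k-1$. Sorting the terms of \eqref{phi} by the number of variables which exceed $n'$ (respectively $m'$), we get
\begin{align*}
\varphi_{n,n'+q}(\ba_i)&=\sum_{i<j\le k,\ \eps_j=1}\varphi_{n',n'+q}(\eps_{i+1}\ldots\eps_j)\,\zeta_{]n,n']}(\ba_j),\\
\varphi_{m,m'+q}(\bb_i)&=\sum_{0\le h<i,\ \eps_{h+1}=0}\varphi_{m',m'+q}(\overline\eps_i\ldots\overline\eps_{h+1})\,\zeta_{]m,m']}(\bb_h).
\end{align*}
Insert these expressions in the terms of index $p>N$ of \eqref{general}. For a given $(h,j)\in S$, the product $\zeta_{]m,m']}(\bb_h)\,\zeta_{]n,n']}(\ba_j)$ is then multiplied by a sum over $q\ge1$ and $h<i<j$. That sum is the right-hand side of \eqref{general} for the admissible word $\eps_{h+1}\ldots\eps_j$ and the pair $(m',n')$. By Theorem~\ref{T2} it equals $\zeta(\eps_{h+1}\ldots\eps_j)_{m',n'}$, which proves \eqref{rem}.

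\end{document}
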